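\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\Imax}[2]{{}^{#1}I_{\max}^{#2}}
\newcommand{\Ione}[1]{I_{\max}^{#1}(\dot A:B)}
\newcommand{\Itwo}[1]{I_{\max}^{#1}(\dot A:\dot B)}
\newcommand{\Fopt}{F_{\rm opt}}
\newcommand{\Fcut}{F_{\rm cut}}

\title{Sharp Equivalence Relations for Smooth Max-Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

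\begin{document}
\maketitle

\begin{abstract}
Ciganovi\'c, Beaudry and Renner showed that three definitions of smooth max-information agree up to terms that depend only on the smoothing parameters. We determine these terms to within an additive constant, and extend the equivalence to definitions in which the smoothing must preserve one or both marginals. Preserving marginals raises the smoothing parameter from $\eps$ to $\sqrt{2\eps^2-\eps^4}$. This value is optimal, and it is the same for two marginals as for one.

For many copies of a state, the increase affects the second-order term. We compute this term for the max-information and the conditional min-entropy with one fixed marginal, for every state with nonzero information variance. The result also gives the second-order costs of quantum state merging.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{utual} information measures the correlation in a bipartite state, and it governs many communication tasks when resources are independent and identically distributed (i.i.d.). In the one-shot setting, smooth max-information takes over this role for state splitting, state merging and channel simulation \cite{BCR11}. It is obtained from the max-relative entropy \cite{Da09} by comparing a state close to $\rho_{AB}$ with a product state. Each factor of the product can be a marginal or can be optimized, and this leads to three quantities $\Imax{1}{\eps}$, $\Imax{2}{\eps}$ and $\Imax{3}{\eps}$.

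Ciganovi\'c, Beaudry and Renner \cite{CBR14} proved that the three are approximately equivalent. Their Theorems 2 and 3 state that
\begin{align}
\Imax{2}{\eps+\delta}&\le \Imax{3}{\eps}+\log\Big(\frac{1}{1-\sqrt{1-\delta^2}}+\frac1{1-\eps}\Big),\label{old1}\\
\Imax{1}{\eps+\delta+2\sqrt\delta}&\le \Imax{2}{\eps}+\log\frac{2(1-\delta)+3}{(1-\delta)(1-\sqrt{1-\delta^2})}.\label{old2}
\end{align}
Relations among smooth relative entropies have since been tightened considerably \cite{ABJT19,RLD25}. For the max-information, the conversions of \cite{CBR14} are still in use, for example in security proofs \cite{AMT24}.

A protocol cannot change the state of a reference system. Anshu, Berta, Jain and Tomamichel \cite{ABJT20} therefore introduced the partially smoothed max-information $\Ione{\eps}$, where the smoothing preserves $\rho_A$. They added it to the list of equivalent quantities by proving
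\begin{equation}\label{old3}
\Ione{2\eps+\delta}\le J^\eps+\log\big(1+8/\delta^2\big),
\end{equation}
where $J^\eps$ is the minimum of $D_{\max}(\tilde\rho\|\rho_A\otimes\sigma_B)$ over states $\sigma_B$ and normalized states $\tilde\rho$ that are $\eps$-close to $\rho$. They also suggested fixing both marginals, and indicated how to do so for classical distributions.

Because $\eps$ is doubled, (\ref{old3}) does not determine the second-order i.i.d.\ expansion. Abdelhadi and Renes \cite{AR20} found this expansion for the partially smoothed conditional min-entropy of pure states. It differs from the one for unconstrained smoothing \cite{TH13}, so some increase of $\eps$ is unavoidable. Strong converse exponents are now known for pure states \cite{BY25} and for general states \cite{BCRT26,LL26}, and Gaussian second-order profiles have been derived for classical privacy amplification with a fixed reference \cite{BCT26}. To our knowledge, the second-order term for general quantum states has remained open.

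In this paper we replace (\ref{old1})--(\ref{old3}) by bounds that are optimal up to additive constants, and we prove an equally sharp bound with both marginals fixed. The bounds among the three original definitions need only an elementary mixing argument. Those with fixed marginals rest on a new lemma, which corrects any number of marginals at once by local filters. We then compute the second-order term. It is given by a fidelity between two states of finitely many bosonic modes, averaged over a normal random variable.

Section \ref{prelim} fixes the notation. Section \ref{equiv} states the equivalence relations, and Section \ref{second} the second-order expansion. The technical lemmas and the proofs of the theorems are in the appendices.

\section{Mathematical Preliminaries}\label{prelim}

\subsection{Notation and Basic Facts}

The systems $A,B,C$ are finite dimensional, and $\log$ is taken to base 2. Throughout, $\rho=\rho_{AB}$ is a normalized state. For a vector $\phi$, not necessarily normalized, $\phi_A$ denotes the reduced operator of $\kb\phi\phi$ on $A$. We write $\one\{X\le x\}$ for a spectral projector, and take inverses and logarithms on the support.

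The fidelity of two positive operators is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. It is monotone in each argument and does not decrease under channels. For vectors $\psi,\phi$ on $AE$, the theorems of Uhlmann \cite{Uh76} and Alberti \cite{Al83} give
\begin{equation}\label{UA}
F(\psi_A,\phi_A)=\sup_{k_E}\re\me{\psi}{e^{ik_E}}{\phi}
=\inf_{h_A}\tfrac12\big(\me\psi{e^{h_A}}\psi+\me\phi{e^{-h_A}}\phi\big),
\end{equation}
where $h_A$ and $k_E$ are bounded and self-adjoint. Both formulas also hold on separable Hilbert spaces. If $\psi_{ABC}$ purifies $\rho$ and $\tilde\rho\ge0$, there is a vector $\phi$ on $ABC$ with $\phi_{AB}\le\tilde\rho$ and $\ip\psi\phi=F(\rho,\tilde\rho)$. If $|C|\ge|A||B|$, we can take $\phi_{AB}=\tilde\rho$.

For $0\le\eps<1$, the ball of radius $\eps$ in purified distance is
$$\Ball^\eps(\rho)=\{\tilde\rho\ge0:\ \tr\tilde\rho\le1,\ F(\rho,\tilde\rho)^2\ge1-\eps^2\}.$$
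Its elements have trace at least $1-\eps^2$. We combine smoothing parameters by the associative operation
$$\eps\oplus\delta:=\sqrt{1-(1-\eps^2)(1-\delta^2)}\ \le\ \sqrt{\eps^2+\delta^2}.$$
In particular, $\eps\oplus\eps=\sqrt{2\eps^2-\eps^4}$.

\subsection{(Smooth) Max-Information}

Let $D_{\max}(\rho\|\sigma)=\log\min\{\lambda:\rho\le\lambda\sigma\}$. The definitions of \cite{CBR14} are
\begin{align*}
\Imax1\eps&=\min D_{\max}(\tilde\rho\|\tilde\rho_A\otimes\tilde\rho_B),\\
\Imax2\eps&=\min D_{\max}(\tilde\rho\|\tilde\rho_A\otimes\sigma_B),\\
\Imax3\eps&=\min D_{\max}(\tilde\rho\|\sigma_A\otimes\sigma_B).
\end{align*}
The minima run over $\tilde\rho\in\Ball^\eps(\rho)$ and normalized states $\sigma_A,\sigma_B$, and we suppress the argument $(A:B)_\rho$. Following \cite{ABJT20}, a dot marks a constrained marginal:
\begin{align*}
\Ione\eps&=\min\{D_{\max}(\tilde\rho\|\rho_A\otimes\sigma_B):\tilde\rho_A=\rho_A\},\\
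\Itwo\eps&=\min\{D_{\max}(\tilde\rho\|\rho_A\otimes\rho_B):\tilde\rho_A=\rho_A,\ \tilde\rho_B=\rho_B\},\\
-H_{\min}^\eps(B|\dot A)&=\min\{D_{\max}(\tilde\rho\|\rho_A\otimes\id_B):\tilde\rho_A\le\rho_A\}.
\end{align*}
The definitions immediately give
\begin{equation}\label{order}
\Imax3\eps\le\Imax2\eps\le\Imax1\eps\le\Itwo\eps,\qquad
\Imax2\eps\le\Ione\eps\le\Itwo\eps .
\end{equation}

\section{Sharp Equivalence Relations for $I_{\max}^\eps$}\label{equiv}

We now reverse the inequalities (\ref{order}), beginning with the three original definitions.

\begin{thm}\label{T1}
Let $0\le\eps<1$, $0<\delta<1$ and $1\le i<j\le3$. Then
\begin{equation}\label{e1}
\Imax{i}{\eps\oplus\delta}\le\Imax{j}{\eps}+(j-i)\log\frac1{\delta^2}+c_j,
\end{equation}
where $c_2=0$ and $c_3=\log\big(1+\frac{\eps^2\delta^2}{1-\eps^2}\big)$.
\end{thm}

This improves both the smoothing parameter and the additive term in (\ref{old1}) and (\ref{old2}). For example, fix $\eps>0$ and let $\eta\to0$. Bounding $\Imax1{\eps+\eta}$ by $\Imax3\eps$ costs $6\log(1/\eta)+O(1)$ with (\ref{old1}) and (\ref{old2}), and $2\log(1/\eta)+O(1)$ with (\ref{e1}).

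Our main one-shot result concerns fixed marginals.

\begin{thm}\label{T2}
Let $0\le\eps<1$ and $0<\delta<1$. Then
\begin{align}
\Ione{\eps\oplus\eps}&\le\Imax2\eps,\label{e2a}\\
\Ione{\eps\oplus\eps\oplus\delta}&\le\max\{\Imax3\eps,0\}+\log\Big(1+\frac{8}{7\delta^2}\Big),\label{e2b}\\
\Itwo{\eps\oplus\eps\oplus\delta}&\le\Imax3\eps+\log\frac{4}{(1-\eps^2)\delta^4}.\label{e2c}
\end{align}
\end{thm}

The bound (\ref{e2a}) has no additive term at all. Since $J^\eps\ge\max\{\Imax3\eps,0\}$, the bound (\ref{e2b}) strengthens (\ref{old3}): it replaces $2\eps+\delta$ by at most $\sqrt{2\eps^2+\delta^2}$ and also lowers the additive term. We know of no earlier quantum version of (\ref{e2c}). It bounds the largest of the five quantities by the smallest, so (\ref{order}) gives the following.

\begin{cor}
If $K$ and $K'$ are any two of the five max-informations, then
$$K^{\eps\oplus\eps\oplus\delta}\le K'^{\,\eps}+\log\frac4{(1-\eps^2)\delta^4}.$$
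\end{cor}

The next theorem shows that these bounds cannot be improved substantially, even for classical states.

\begin{thm}\label{T3}
Let $0\le\eps<1$.
\begin{enumerate}
\item Suppose $0<\delta^2\le\min\{\frac14,1-\eps^2\}$. Each of (\ref{e1}), (\ref{e2b}) and (\ref{e2c}) fails for some classical state if its right-hand side is lowered by more than 6 bits.
\item Suppose $0\le\eps'<\eps\oplus\eps$. Then $\Ione{\eps'}-\Imax1\eps$ is unbounded above on classical states.
\end{enumerate}
\end{thm}

\section{Second-Order Expansion with a Fixed Marginal}\label{second}

The passage from $\eps$ to $\eps\oplus\eps$ is the worst case. For i.i.d.\ states we can determine the exact effect of fixing a marginal, to second order.

Let $\omega_B=\rho_B$ for the max-information and $\omega_B=\id_B$ for the min-entropy, and put $\tau=\rho_A\otimes\omega_B$. Define
\begin{gather*}
D=\tr\rho(\log\rho-\log\tau),\qquad V=\tr\rho(\log\rho-\log\tau-D)^2,\\
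S=\rho_A^{-1/2}\,\tr_B\big[(\log\rho-\log\tau-D)\rho\big]\,\rho_A^{-1/2}.
\end{gather*}
The operator $S$ describes the part of the fluctuations of $\log\rho-\log\tau$ that is correlated with $A$. We show in Appendix \ref{appC} that $S$ is Hermitian and that $\tr\rho_AS^2\le V$.

Write $\rho_A=\sum_ip_i\kb ii$ with $p_i>0$, choosing the basis so that $S$ is diagonal within each eigenspace of $\rho_A$. Set
$$V_0=\sum_ip_iS_{ii}^2,\qquad s=\sqrt{V-\tr\rho_AS^2}.$$
To each pair $(i,j)$ with $p_i>p_j$ we attach a bosonic mode with annihilation operator $a_{ij}$. The mode is in the thermal state $(1-q)\sum_{k\ge0}q^k\kb kk$ with $q=p_j/p_i$. Let $\Gamma$ be the product of these states, and let
$$Q=\sum_{p_i>p_j}\sqrt{p_i-p_j}\,|S_{ij}|\,(a_{ij}+a_{ij}^\dagger).$$
Let $\xi$ be a standard normal variable and $\Phi$ its distribution function. We define
\begin{equation}\label{profile}
\Theta(r)=\Ex\,\tr\sqrt{\Gamma\,T_r(\xi)\,\Gamma},\qquad
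T_r(\xi)=\Phi\Big(\frac{r-\sqrt{V_0}\,\xi-Q}{s}\Big).
\end{equation}
If $s=0$, we read $T_r(\xi)$ as $\one\{\sqrt{V_0}\,\xi+Q\le r\}$.

\begin{thm}\label{T4}
Suppose $V>0$. Then $\Theta$ is a continuous increasing bijection from $\mathbb R$ onto $(0,1)$, and
\begin{equation}\label{sandwich}
\Phi(r/\sqrt V)\le\Theta(r)\le\sqrt{\Phi(r/\sqrt V)}.
\end{equation}
The second inequality is an equality if $S=0$, and is strict for all $r$ otherwise. For $0<\eps<1$, the quantities $I_{\max}^\eps(\dot A^n:B^n)_{\rho^{\otimes n}}$ (with $\omega_B=\rho_B$) and $-H_{\min}^\eps(B^n|\dot A^n)_{\rho^{\otimes n}}$ (with $\omega_B=\id_B$) have the expansion
\begin{equation}\label{expansion}
nD+\sqrt n\;\Theta^{-1}\big(\sqrt{1-\eps^2}\big)+o(\sqrt n).
\end{equation}
\end{thm}

Smoothing $D_{\max}(\rho^{\otimes n}\|\tau^{\otimes n})$ without a marginal constraint gives the coefficient $\sqrt V\,\Phi^{-1}(1-\eps^2)$ \cite{TH13}. Hence the constraint is free at second order if and only if $S=0$.

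For pure $\rho$ we have $s=0$ and $Q=0$, so the first inequality in (\ref{sandwich}) is an equality. This recovers the coefficient of \cite{AR20}. If $A$ is classical, then $Q=0$ and
$$\Theta(r)=\Ex\sqrt{\Phi\big((r-\sqrt{V_0}\,\xi)/s\big)},$$
a scalar Gaussian profile of the kind studied in \cite{BCT26}. The bosonic modes contribute only when $S$ does not commute with $\rho_A$.

\begin{cor}
Let $\psi_{ABC}$ be pure, with $A$ the reference, and consider merging $B^n$ to the holder of $C^n$ with error $\eps\in(0,1)$ in purified distance. The minimal entanglement cost with free classical communication is given by (\ref{expansion}) with $\omega_B=\id_B$. The minimal classical communication cost with free entanglement is given by (\ref{expansion}) with $\omega_B=\rho_B$. In each case we assume $V>0$.
\end{cor}
\begin{IEEEproof}
Let $K^\eps$ be $-H^\eps_{\min}(B|\dot A)$ in the first case and $\Ione\eps$ in the second. By \cite[Theorem 6]{ABJT20}, for $0<\delta<\eps$ the one-shot cost lies between $K^\eps$ and $K^{\eps-\delta}$ plus a term that depends only on $\delta$. Apply Theorem \ref{T4}, let $\delta\to0$, and use the continuity of $\Theta^{-1}$.
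\end{IEEEproof}

\section{Conclusion}

We have determined the cost of changing the definition of smooth max-information. Among the three original definitions, each optimized factor that is replaced by a marginal costs $\log(1/\delta^2)$ bits. Preserving marginals also squares the fidelity in the worst case, whether one marginal is preserved or both. For i.i.d.\ states, the effect of preserving one marginal is described by the function $\Theta$.

Our proof of (\ref{expansion}) gives no rate for the remainder, whereas $O(\log n)$ is known for pure states \cite{AR20}. The exact second-order term with both marginals fixed also remains open.

\appendices

\section{Technical Lemmas}

We repeatedly use that $x4^{-x}\le1/(e\ln4)<2/7$ for $x\ge0$.

\begin{lem}\label{scalar}
For all $x\ge0$, we have $(1-2^{-x})^2+x^24^{-x}\le x/2$.
\end{lem}
\begin{IEEEproof}
For $x\ge3$ the left-hand side is at most $1+9/64<3/2$. For $0\le x\le3$, put $k(x)=1+x^2-2^x$. Expanding both sides shows that
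$$(1+x^2)\Big[(1-2^{-x})^2+x^24^{-x}-\frac x2\Big]=4^{-x}k(x)^2-\frac12x(x-1)^2 .$$
We have $k(0)=k(1)=0$, and $|k''(x)|=|2-(\ln2)^22^x|\le2$ on $[0,3]$. The remainder formula for linear interpolation gives $|k(x)|\le x|x-1|$. Hence $4^{-x}k(x)^2\le\frac27x(x-1)^2$, and the right-hand side is not positive.
\end{IEEEproof}

The next lemma is the main tool for Theorem \ref{T2}. Adjusting marginals by local filters is the idea of operator scaling \cite{Gu04}, and dual variables were applied to smoothing in \cite{ABJT19}. The new point is the bound on the overlap, which depends neither on the dimensions nor on the number of systems.

\begin{lem}\label{filter}
Let $\psi,\phi$ be vectors on $A_1\cdots A_mC$ with $\|\psi\|=1$, $\|\phi\|\le1$ and $f:=\ip\psi\phi\ge0$. Let $\sigma_i\ge0$ act on $A_i$, and put $y=\sum_i\tr\sigma_i$. Then there are operators $0\le G_i\le\id_{A_i}$ such that $\hat\phi=2f\,(G_1\otimes\dots\otimes G_m)\phi$ satisfies
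$$\hat\phi_{A_i}+G_i\sigma_iG_i\le\psi_{A_i}\quad\text{for all }i,\qquad \re\ip\psi{\hat\phi}\ge f^2-y/7 .$$
\end{lem}
\begin{IEEEproof}
We let $G_i$ vanish outside the support of $\psi_{A_i}$. Projecting $\phi$ and the $\sigma_i$ onto these supports preserves $f$ and does not increase $\|\phi\|$ or $y$. We may therefore assume that every $\psi_{A_i}$ is invertible.

For a tuple $X=(X_1,\dots,X_m)$ of positive operators on the $A_i$, put $G_i=2^{-X_i}$ and $H=\sum_iX_i$. The $X_i$ act on different systems, so $\hat\phi=2f\,2^{-H}\phi$. Define
$$\Delta_i(X)=\psi_{A_i}-\hat\phi_{A_i}-G_i\sigma_iG_i .$$
The set $\mathcal K=\{X:X_i\ge0,\ \me\psi H\psi\le2+y\}$ is compact and convex. Consider the continuous map that sends $X\in\mathcal K$ to the point of $\mathcal K$ nearest to $X-\Delta(X)$ in Hilbert--Schmidt norm. By Brouwer's theorem it has a fixed point $X$. As in the standard existence proof for variational inequalities \cite{HS66}, the nearest-point property gives
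\begin{equation}\label{VI}
\sum_i\tr\Delta_i(X)(X_i'-X_i)\ge0\qquad\text{for all }X'\in\mathcal K .
\end{equation}
The choice $X'=0$ yields
\begin{equation}\label{energy}
\me\psi H\psi\le\me{\hat\phi}H{\hat\phi}+\sum_i\tr\sigma_iX_i4^{-X_i}
\le4f^2\me\phi{H4^{-H}}\phi+\tfrac27y .
\end{equation}
The right-hand side is at most $\frac27(4+y)<2+y$. We can therefore add a small multiple of any positive operator to $X_i$ without leaving $\mathcal K$. Then (\ref{VI}) gives $\Delta_i(X)\ge0$, which is the first assertion.

For the second, apply $2\re\ip uv\le\|u\|^2+\|v\|^2$ to $u=H^{1/2}\psi$ and $v=2fH^{-1/2}(\id-2^{-H})\phi$. Together with (\ref{energy}) and Lemma \ref{scalar}, this gives
\begin{align*}
4f^2-2\re\ip\psi{\hat\phi}
&\le\me\psi H\psi+4f^2\me\phi{H^{-1}(\id-2^{-H})^2}\phi\\
&\le4f^2\me\phi{H4^{-H}+H^{-1}(\id-2^{-H})^2}\phi+\tfrac27y\\
&\le2f^2+\tfrac27y .
\end{align*}
\end{IEEEproof}

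\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In this appendix $w=1-\eps^2$. The radii $\eps\oplus\delta$, $\eps\oplus\eps$ and $\eps\oplus\eps\oplus\delta$ correspond to the fidelities $\sqrt{w(1-\delta^2)}$, $w$ and $w\sqrt{1-\delta^2}$.

\subsection{Proof of Theorem \ref{T1}}

For $j=3$, let $\tilde\rho\le\lambda\sigma_A\otimes\sigma_B$ attain $\Imax3\eps=\log\lambda$. Taking the trace gives $\lambda\ge w$. Put
$$\rho'=(1-\delta^2)\tilde\rho+\delta^2\sigma_A\otimes\sigma_B .$$
Since $\rho'\ge(1-\delta^2)\tilde\rho$, we have $\rho'\in\Ball^{\eps\oplus\delta}(\rho)$. Moreover,
$$\rho'\le\lambda(1-\delta^2+\delta^2/w)\,\sigma_A\otimes\sigma_B=2^{c_3}\lambda\,\sigma_A\otimes\sigma_B .$$
The inequality $\sigma_A\le\rho'_A/\delta^2$ gives the case $i=2$. Using also $\sigma_B\le\rho'_B/\delta^2$ gives $i=1$.

For $j=2$, let $\tilde\rho\le\lambda\tilde\rho_A\otimes\sigma_B$ be optimal, so that $\lambda\ge1$. Normalizing $\tilde\rho$ preserves this inequality and does not decrease the fidelity, so we assume $\tr\tilde\rho=1$. The state $\rho'=(1-\delta^2)\tilde\rho+\delta^2\tilde\rho_A\otimes\sigma_B$ lies in $\Ball^{\eps\oplus\delta}(\rho)$, and it has $\rho'_A=\tilde\rho_A$ and $\rho'_B\ge\delta^2\sigma_B$. Hence $\rho'\le\lambda\rho'_A\otimes\sigma_B\le\lambda\delta^{-2}\rho'_A\otimes\rho'_B$.

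\subsection{Proof of Theorem \ref{T2}}

In each case, let $\tilde\rho$ and $\log\lambda$ be the optimizer and the value of the max-information on the right-hand side. Choose purifications $\psi$ of $\rho$ and $\phi$ of $\tilde\rho$ with $\ip\psi\phi\ge\sqrt w$, and scale $\phi$ down until $\ip\psi\phi=\sqrt w$.

We filter $\phi$ with Lemma \ref{filter} and then restore the missing weight by a product operator. The second step is as in \cite{CBR14,ABJT20} for one marginal, and as in classical optimal transport \cite{AWR17} for two. We write $\Delta_A=\rho_A-\hat\phi_A$ and $\Delta_B=\rho_B-\hat\phi_B$. Any $\rho'\ge\hat\phi_{AB}$ satisfies $F(\rho,\rho')\ge\re\ip\psi{\hat\phi}$.

\emph{Proof of (\ref{e2a}).} Here $\phi_{AB}\le\lambda\phi_A\otimes\sigma_B$ and $\lambda\ge1$. Apply Lemma \ref{filter} to the single system $A$, with $\sigma_1=0$. The overlap is at least $w$. The filter acts only on $A$, so $\hat\phi_{AB}\le\lambda\hat\phi_A\otimes\sigma_B$. The state $\rho'=\hat\phi_{AB}+\Delta_A\otimes\sigma_B$ therefore has $\rho'_A=\rho_A$ and $\rho'\le\lambda\rho_A\otimes\sigma_B$.

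\emph{Proof of (\ref{e2b}).} Now $\phi_{AB}\le\lambda\sigma_A\otimes\sigma_B$. Apply the lemma to $A$ with $\sigma_1=\kappa\sigma_A$, where $\kappa=7w\delta^2/2$. The overlap is at least $w(1-\delta^2/2)\ge w\sqrt{1-\delta^2}$. Since $\kappa G_1\sigma_AG_1\le\rho_A$,
$$\hat\phi_{AB}\le4w\lambda\,G_1\sigma_AG_1\otimes\sigma_B\le\frac{8\lambda}{7\delta^2}\,\rho_A\otimes\sigma_B .$$
Adding $\Delta_A\otimes\sigma_B\le\rho_A\otimes\sigma_B$ restores the marginal and proves the bound.

\emph{Proof of (\ref{e2c}).} Apply the lemma to $A$ and $B$, with $\sigma_1=\kappa\sigma_A$, $\sigma_2=\kappa\sigma_B$ and $\kappa=7w\delta^2/4$. The overlap is again at least $w\sqrt{1-\delta^2}$. From $\kappa G_1\sigma_AG_1\le\Delta_A$ and $\kappa G_2\sigma_BG_2\le\Delta_B$ we obtain
$$\hat\phi_{AB}\le\Lambda\,\Delta_A\otimes\Delta_B,\qquad\Lambda=\frac{4w\lambda}{\kappa^2}=\frac{64\lambda}{49w\delta^4}.$$
Note that $\Lambda>1$, because $\lambda\ge w$.

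Let $t=\tr\Delta_A=\tr\Delta_B=1-\|\hat\phi\|^2$. Taking the trace gives $1-t\le\Lambda t^2$. Hence $t>0$ and $(1/t-1)^2\le(1-t)/t^2\le\Lambda$. The state
$$\rho'=\hat\phi_{AB}+t^{-1}\Delta_A\otimes\Delta_B$$
has marginals $\rho_A$ and $\rho_B$, and
$$\rho'\le(\Lambda+\sqrt\Lambda+1)\,\rho_A\otimes\rho_B\le3\Lambda\,\rho_A\otimes\rho_B\le\frac{4\lambda}{w\delta^4}\,\rho_A\otimes\rho_B .$$

\subsection{Proof of Theorem \ref{T3}}

Let $M$ and $M'$ be disjoint sets of nonzero labels, of sizes $d$ and $d'$, and write $\mu_M=|M|^{-1}\sum_{x\in M}\kb{xx}{xx}$. For $0\le\gamma<1$ consider
$$\pi=(1-\gamma)\kb{00}{00}+\gamma\mu_M,\qquad\rho=w\pi+(1-w)\mu_{M'} .$$
Then $\pi\in\Ball^\eps(\rho)$, and it gives
\begin{equation}\label{upper}
\Imax2\eps\le\log(d+1),\qquad\Imax3\eps\le2\log(1+\sqrt{\gamma d}).
\end{equation}
For the first bound, take $\sigma_B$ uniform on $\{0\}\cup M$. For the second, take $\sigma_A=\sigma_B$ with weights in the ratio $1:\sqrt{\gamma d}$ on $\{0\}$ and $M$, uniform within $M$.

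Now suppose $\tilde\rho\le\lambda\,\alpha_A\otimes\beta_B$, where all three operators are positive with trace at most one. Put $a=\me{00}{\tilde\rho}{00}$ and $\alpha(M)=\sum_{x\in M}\me x\alpha x$, and define $\beta(M)$ likewise. Measuring in the standard basis and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{fidbound}
F(\rho,\tilde\rho)\le\sqrt{w(1-\gamma)a}+\sqrt{w\gamma\lambda\,\alpha(M)\beta(M)/d}+\sqrt{\lambda/d'} .
\end{equation}
If $\alpha=\tilde\rho_A$, then $\alpha(M)\le1-a$. If in addition $\tilde\rho_A=\rho_A$, then $a\le w(1-\gamma)$ and $\alpha(M)=w\gamma$. The same statements hold for $B$.

For $\lambda\le\lambda_0$, the sum of the first two terms in (\ref{fidbound}) is therefore bounded as in the following table. The first row uses the Cauchy--Schwarz inequality, and the second uses $\sqrt a+(1-a)/2\le1$.
$$
\begin{array}{l|c|c|c}
\text{quantity}&\lambda_0&\text{bound}&\text{choice of }\gamma\\\hline
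\Imax2{\eps\oplus\delta}&d/2&\sqrt{w(1-\gamma/2)}&\gamma>2\delta^2\\
\Imax1{\eps\oplus\delta}&(1-\gamma)d/(4\gamma)&\sqrt{w(1-\gamma)}&\gamma>\delta^2\\
\Ione{\eps\oplus\eps\oplus\delta}&d/4&w(1-\gamma/2)&\gamma=2\delta^2\\
\Itwo{\eps\oplus\eps\oplus\delta}&d/(4w\gamma)&w(1-\gamma/2)&\gamma=2\delta^2
\end{array}
$$
In every row the bound is strictly below the required fidelity. For large $d'$, the quantity thus exceeds $\log\lambda_0$.

Subtract (\ref{upper}), let $d\to\infty$, and in the first two rows let $\gamma$ decrease to its threshold. The supremum of the difference from $\Imax3\eps$ is then at least
$$\log\frac1{4\delta^2},\qquad\log\frac{1-\delta^2}{4\delta^4},\qquad\log\frac1{8\delta^2},\qquad\log\frac1{16w\delta^4}$$
in the four rows. The same holds with $\max\{\Imax3\eps,0\}$ in place of $\Imax3\eps$. In the second row, the supremum of the difference from $\Imax2\eps$ is at least $\log\frac{1-\delta^2}{4\delta^2}$. Since $\delta^2\le1/4$ and $c_3\le1$, each of these values is within 6 bits of the corresponding additive term. This proves the first part.

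For the second part take $\gamma=0$, so that $\Imax1\eps\le0$. If $\tilde\rho_A=\rho_A$, then (\ref{fidbound}) gives $F(\rho,\tilde\rho)\le w+\sqrt{\lambda/d'}$. Reaching the fidelity $\sqrt{1-\eps'^2}>w$ forces $\lambda\to\infty$ as $d'\to\infty$.

\section{Proof of Theorem \ref{T4}}\label{appC}

The proof has three steps. Claim \ref{C1} reduces the smoothing problem to a single fidelity. Claim \ref{C2} computes the limit of that fidelity. We then derive the expansion.

Let $\psi_{ABC}$ purify $\rho$, with $\rho_C:=\psi_C$ invertible, and define
$$\Fopt(\lambda)=\max\{\re\ip\psi\phi:\ \phi_{AB}\le\lambda\tau,\ \phi_A\le\rho_A\}.$$
All feasible vectors are supported in the support of $\tau$. In Claims \ref{C1} and \ref{C2} we therefore restrict $A$ and $B$ so that $\tau$ is invertible. Put
$$L=\log\rho_C-\log\tau_{AB},\qquad v_\lambda=\one\{L\le\log\lambda\}\psi,\qquad\Fcut(\lambda)=F\big(\rho_A,(v_\lambda)_A\big).$$
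Since $(\log\rho_C)\psi=(\log\rho_{AB})\psi$, the observable $L$ has mean $D$ and variance $V$ in the state $\psi$.

\subsection{Reduction to a Single Fidelity}

\begin{claim}\label{C1}
Let $\tau$ have $N$ distinct eigenvalues, and let $0<\eta<1$. Then
\begin{align}
\Fopt(\lambda)&\le\Fcut(\lambda/\eta)+\sqrt\eta,\label{c1a}\\
\Fopt(N\lambda/\eta)&\ge\Fcut(\lambda)-2\sqrt\eta-\|v_{N\lambda/\eta^2}-v_\lambda\|.\label{c1b}
\end{align}
\end{claim}
\begin{IEEEproof}
Suppose $\phi_{AB}\le\lambda\tau$, and put $u=\tau^{-1/2}\phi$. Then $u_{AB}\le\lambda\id$. The operator $u_C$ has the same nonzero eigenvalues, so $\me\phi{2^L}\phi=\tr\rho_Cu_C\le\lambda$. Markov's inequality gives
\begin{equation}\label{markov}
|\ip{\psi-v_{\lambda/\eta}}\phi|\le\|\one\{L>\log(\lambda/\eta)\}\phi\|\le\sqrt\eta .
\end{equation}
If also $\phi_A\le\rho_A$, then $|\ip{v_{\lambda/\eta}}\phi|\le\Fcut(\lambda/\eta)$ by (\ref{UA}). This proves (\ref{c1a}).

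For (\ref{c1b}), write $\tau=\sum_tt\,\Pi_t$ with spectral projectors $\Pi_t$. The vector $v=v_\lambda$ is the sum of the $N$ vectors $\Pi_t\otimes\one\{\rho_C\le\lambda t\}\psi$. Their reduced operators on $AB$ are $\Pi_t\,\rho\,\one\{\rho\le\lambda t\}\Pi_t\le\lambda t\,\Pi_t$. The Cauchy--Schwarz inequality gives $v_{AB}\le N\lambda\tau$.

Let $\nu=v_A+\eta\rho_A$ and $G=\rho_A^{1/2}U\nu^{-1/2}$, where the unitary $U$ is chosen so that $\tr G\nu=F(\rho_A,\nu)\ge\Fcut(\lambda)$. From $G\nu G^\dagger=\rho_A$ we obtain
$$Gv_AG^\dagger\le\rho_A,\qquad G\rho_AG^\dagger\le\rho_A/\eta .$$
Thus $\phi=Gv$ is feasible for $\Fopt(N\lambda/\eta)$. Also $|\tr G\rho_A|\le(\tr G\rho_AG^\dagger)^{1/2}\le\eta^{-1/2}$, so
$$\re\ip v\phi=\tr G\nu-\eta\re\tr G\rho_A\ge\Fcut(\lambda)-\sqrt\eta .$$
Finally, write $\psi=v+(v_{N\lambda/\eta^2}-v)+(\psi-v_{N\lambda/\eta^2})$. Use $\|\phi\|\le1$ for the second term, and (\ref{markov}) with $N\lambda/\eta$ in place of $\lambda$ for the third.
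\end{IEEEproof}

\subsection{The Gaussian Limit}

A superscript $(n)$ on $\Fopt$ or $\Fcut$ refers to $\rho^{\otimes n}$ and $\tau^{\otimes n}$. The next proof uses the quantum central limit theorem for fluctuation operators \cite{GVV89}. The decomposition into a classical variable and thermal modes is the one familiar from quantum local asymptotic normality \cite{KG09}.

\begin{claim}\label{C2}
For every $r\in\mathbb R$, we have $\Fcut^{(n)}(2^{nD+r\sqrt n})\to\Theta(r)$. The function $\Theta$ has the properties stated in Theorem \ref{T4}.
\end{claim}
\begin{IEEEproof}
\emph{Single-copy operators.} Put $E=BC$, write $\psi=\sum_i\sqrt{p_i}\ket i_A\ket i_E$, and let $\Pi=\sum_i\kb ii_E$. With $\bar L=L-D$ we have $\bar L\psi=Y\psi$, where
$$Y=\log\rho_C-\log\omega_B-\sum_i(\log p_i)\kb ii_E-D$$
is a Hermitian operator on $E$. Computing $\tr_E(\bar L\kb\psi\psi)$ in two ways gives $S_{ij}=\me jYi$. Hence $S$ is Hermitian, $\tr\rho_AS=0$ and $\|\Pi Y\psi\|^2=\tr\rho_AS^2$. It follows that $\|(\id-\Pi)Y\psi\|^2=V-\tr\rho_AS^2=s^2$.

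Write $S_{ij}=e^{\mathrm i\theta_{ij}}|S_{ij}|$. Let $z_A$ and $z_E$ be the operator $\sum_iS_{ii}\kb ii$ on $A$ and on $E$. For $p_i>p_j$ define
$$\alpha_{ij}=\frac{e^{\mathrm i\theta_{ij}}\kb ij_A}{\sqrt{p_i-p_j}},\qquad
\beta_{ij}=\frac{e^{-\mathrm i\theta_{ij}}\kb ij_E}{\sqrt{p_i-p_j}},\qquad\text{and let}\quad
\chi=\frac{\Pi Y(\id-\Pi)}s .$$
We omit $\chi$ if $s=0$, and $z_A,z_E$ if $V_0=0$. All these operators have mean zero in $\psi$, and
\begin{equation}\label{Lpsi}
\bar L\psi=\Big[z_E+\sum_{p_i>p_j}\sqrt{p_i-p_j}\,|S_{ij}|(\beta_{ij}+\beta_{ij}^\dagger)+s(\chi+\chi^\dagger)\Big]\psi .
\end{equation}
With $q=p_j/p_i$, they satisfy
\begin{equation}\label{gram}
z_A\psi=z_E\psi,\qquad\alpha_{ij}\psi=\sqrt q\,\beta_{ij}^\dagger\psi,\qquad\beta_{ij}\psi=\sqrt q\,\alpha_{ij}^\dagger\psi,\qquad\chi\psi=0 .
\end{equation}
The vectors $z_E\psi$, $\alpha_{ij}^\dagger\psi$, $\beta_{ij}^\dagger\psi$ and $\chi^\dagger\psi$ are mutually orthogonal. Their squared norms are $V_0$, $(1-q)^{-1}$, $(1-q)^{-1}$ and $1$.

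\emph{The limit model.} Add to the modes $a_{ij}$ a second family $b_{ij}$ and one further mode $c$. Let $\Omega_0$ be the product of the vacuum of $c$ and the two-mode vectors $\sqrt{1-q}\sum_kq^{k/2}\ket{k,k}$ on the pairs $a_{ij},b_{ij}$. Its reduced state on the $a$ modes is $\Gamma$. Let $\Omega=1\otimes\Omega_0$, where the first factor is the constant function in the space $L^2$ of the normal variable $\xi$. We omit $c$ if $s=0$, and $\xi$ if $V_0=0$.

Let $\mathcal X_A$ be the space of Hermitian linear combinations of $z_A,\alpha_{ij},\alpha_{ij}^\dagger$. Let $\mathcal X_E$ be the corresponding space for $z_E,\beta_{ij},\beta_{ij}^\dagger,\chi,\chi^\dagger$. For $X$ in either space, define $\hat X$ by the substitutions
$$z_A,z_E\mapsto\sqrt{V_0}\,\xi,\qquad\alpha_{ij}\mapsto a_{ij},\qquad\beta_{ij}\mapsto b_{ij},\qquad\chi\mapsto c .$$
For $X=\bar L$ we make the same substitutions in the bracket of (\ref{Lpsi}). This gives
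$$\hat L=\sqrt{V_0}\,\xi+Q_b+s(c+c^\dagger),$$
where $Q_b$ is the copy of $Q$ on the $b$ modes. The relations (\ref{gram}), the orthogonality and the norms all hold equally for the substituted operators acting on $\Omega$. Hence $\ip{X\psi}{X'\psi}=\ip{\hat X\Omega}{\hat X'\Omega}$ for all $X,X'\in\mathcal X_A\cup\mathcal X_E\cup\{\bar L\}$.

Write $\psi_n=\psi^{\otimes n}$, and let $X^{(n)}$ be $n^{-1/2}$ times the sum of the $n$ copies of $X$. For $X_1,\dots,X_m$ in the above set, put
$$\zeta=\tfrac12\sum_l\|X_l\psi\|^2+\sum_{l<l'}\ip{X_l\psi}{X_{l'}\psi}.$$
A Taylor expansion on each copy gives
\begin{equation}\label{clt}
\me{\psi_n}{e^{\mathrm iX_1^{(n)}}\cdots e^{\mathrm iX_m^{(n)}}}{\psi_n}
=\big(1-\zeta/n+O(n^{-3/2})\big)^n
\to e^{-\zeta}=\me\Omega{e^{\mathrm i\hat X_1}\cdots e^{\mathrm i\hat X_m}}\Omega .
\end{equation}
The last equality holds because $\Omega$ is a centered Gaussian state with the same two-point function.

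Let $v_n=\one\{\bar L^{(n)}\le r\}\psi_n$, which is the vector defining $\Fcut^{(n)}(2^{nD+r\sqrt n})$. Let $v=\one\{\hat L\le r\}\Omega$, regarded as a vector-valued function $v(\xi)$. The quadrature $c+c^\dagger$ is standard normal in the vacuum, and $Q$ is real symmetric in the number basis. The reduced operator of $v(\xi)$ on the $a$ modes is therefore $\nu(\xi)=\Gamma^{1/2}T_r(\xi)\Gamma^{1/2}$, and
\begin{equation}\label{thetaF}
\Theta(r)=\Ex\,F(\Gamma,\nu(\xi)).
\end{equation}

\emph{Convergence.} Fix $\eta>0$. Apply (\ref{UA}) to $\Omega_0$ and $v(\xi)$ for each $\xi$. The objective functions in (\ref{UA}) are continuous in $v(\xi)$, which ranges over a separable space, so countable families of operators $h$ and $k$ suffice for all $\xi$. Choose for each $\xi$ the best among finitely many members of these families. By dominated convergence, we obtain bounded measurable self-adjoint functions $h(\xi)$ on the $a$ modes and $k(\xi)$ on the $b,c$ modes with
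\begin{equation}\label{witness}
\tfrac12\big(\me\Omega{e^h}\Omega+\me v{e^{-h}}v\big)<\Theta(r)+\eta,\qquad
\re\me\Omega{e^{\mathrm ik}}v>\Theta(r)-\eta .
\end{equation}

The linear span of the operators $e^{\mathrm i\hat X}$ with $X\in\mathcal X_A$ is a unital $*$-algebra. The Weyl operators of finitely many modes act irreducibly, so the weak closure of this algebra contains $h$. The same holds for $\mathcal X_E$ and $k$. By Kaplansky's density theorem \cite{Ta79}, $h$ and $k$ are strong limits of bounded nets of self-adjoint elements of these algebras. The exponentials then also converge strongly. We may thus assume in (\ref{witness}) that
$$h=\sum_l\big(x_le^{\mathrm i\hat X_l}+\bar x_le^{-\mathrm i\hat X_l}\big)$$
is a finite sum with $x_l\in\mathbb C$ and $X_l\in\mathcal X_A$, and that $k$ has the same form with $\mathcal X_E$.

Replace each $\hat X_l$ by $X_l^{(n)}$. This defines Hermitian operators $h_n$ on $A^n$ and $k_n$ on $E^n$, with norms bounded uniformly in $n$. We claim that
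\begin{equation}\label{three}
\me{\psi_n}{e^{h_n}}{\psi_n}\to\me\Omega{e^h}\Omega,\quad
\me{v_n}{e^{-h_n}}{v_n}\to\me v{e^{-h}}v,\quad
\me{\psi_n}{e^{\mathrm ik_n}}{v_n}\to\me\Omega{e^{\mathrm ik}}v .
\end{equation}
Suppose first that $v_n$ and $v$ are replaced by $g(\bar L^{(n)})\psi_n$ and $g(\hat L)\Omega$, where $g$ is a finite linear combination of functions $x\mapsto e^{\mathrm itx}$. Then (\ref{three}) follows from (\ref{clt}) by expanding the exponentials of $h_n$ and $k_n$ in power series, which converge uniformly in $n$. The classical central limit theorem gives
$$\|v_n-g(\bar L^{(n)})\psi_n\|\to\|v-g(\hat L)\Omega\| .$$
This limit can be made arbitrarily small, because such functions $g$ are dense in $L^2$ of the normal distribution with variance $V$. This proves (\ref{three}).

Now use $h_n$ and $k_n$ in (\ref{UA}) for the vectors $\psi_n$ and $v_n$. By (\ref{witness}) and (\ref{three}), every limit point of $\Fcut^{(n)}(2^{nD+r\sqrt n})$ is within $\eta$ of $\Theta(r)$. As $\eta$ was arbitrary, the sequence converges to $\Theta(r)$.

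\emph{Properties of $\Theta$.} We have $\Ex\tr\nu(\xi)=\|v\|^2=\ip\Omega v=\Phi(r/\sqrt V)$. The lower bound in (\ref{sandwich}) follows from (\ref{thetaF}) by taking $k=0$ in (\ref{UA}).

The upper bound follows from $F(\Gamma,\nu)\le\sqrt{\tr\nu}$ and Jensen's inequality. Equality holds exactly when $\nu(\xi)$ is almost surely a fixed multiple of $\Gamma$, that is, when $T_r(\xi)$ is a fixed multiple of the identity. The observable $\sqrt{V_0}\,\xi+Q$ is normally distributed with variance $\tr\rho_AS^2$, so this happens exactly when $S=0$.

By (\ref{UA}), the fidelity is 1-Lipschitz in the vector $v$. Hence
$$|\Theta(r)-\Theta(r')|^2\le|\Phi(r/\sqrt V)-\Phi(r'/\sqrt V)|,$$
and $\Theta$ is continuous. For $r<r'$ we have $T_r\le T_{r'}$, so $\sqrt{\Gamma T_r\Gamma}\le\sqrt{\Gamma T_{r'}\Gamma}$. Since $\Gamma$ is injective, $\Theta(r)=\Theta(r')$ would force $T_r=T_{r'}$ almost surely. This contradicts $\Ex\tr\Gamma T_r=\Phi(r/\sqrt V)$. Thus $\Theta$ is strictly increasing, and by (\ref{sandwich}) its range is $(0,1)$.
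\end{IEEEproof}

\subsection{The Expansion}

Suppose $\log\lambda_n=nD+r\sqrt n+o(\sqrt n)$. By the classical central limit theorem, changing $\log\lambda_n$ by $o(\sqrt n)$ changes the vector $v_{\lambda_n}$ by $o(1)$ in norm. It therefore changes $\Fcut^{(n)}$ by $o(1)$. Apply Claim \ref{C1} with $\eta=1/n$ and $N\le(n+1)^{|A||B|}$. Together with Claim \ref{C2}, this gives
\begin{equation}\label{final}
\Fopt^{(n)}(\lambda_n)\to\Theta(r).
\end{equation}

For $\omega_B=\id_B$, the quantity $-H_{\min}^\eps(B|\dot A)$ is the least $\log\lambda$ with $\Fopt(\lambda)\ge\sqrt{1-\eps^2}$. Since $\Theta$ is strictly increasing, (\ref{expansion}) follows.

For $\omega_B=\rho_B$ we must also account for the optimization over $\sigma_B$. If $\phi$ attains $\Fopt(\lambda)\ge\sqrt{1-\eps^2}$, the state $\phi_{AB}+(\rho_A-\phi_A)\otimes\rho_B$ shows that $\Ione\eps\le\log(\lambda+1)$. Here $V>0$ implies $D>0$, so (\ref{final}) gives the upper bound in (\ref{expansion}).

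Conversely, suppose $\Ione\eps\le\log\lambda$. Then there are $\phi$ and $\sigma_B$ with
$$\phi_{AB}\le\lambda\rho_A\otimes\sigma_B,\qquad\phi_A\le\rho_A,\qquad\ip\psi\phi\ge\sqrt{1-\eps^2}.$$
We use the contraction $R=\rho_B^{1/2}(\rho_B+\eta\sigma_B)^{-1/2}$ of Datta and Renner \cite{DR09}. It satisfies $R\sigma_BR^\dagger\le\rho_B/\eta$, so $R\phi$ is feasible for $\Fopt(\lambda/\eta)$. Moreover,
$$\tr R(\rho_B+\eta\sigma_B)=\tr\rho_B^{1/2}(\rho_B+\eta\sigma_B)^{1/2}\ge1 .$$
Hence $\re\tr R\rho_B\ge1-\eta$ and $\|(\id-R^\dagger)\psi\|^2\le2\eta$. It follows that
$$\Fopt(\lambda/\eta)\ge\sqrt{1-\eps^2}-\sqrt{2\eta}.$$
Apply this to $n$ copies with $\eta=1/n$. If $I_{\max}^\eps(\dot A^n:B^n)\le nD+r\sqrt n$ for infinitely many $n$, then (\ref{final}) gives $\Theta(r)\ge\sqrt{1-\eps^2}$. This is the lower bound in (\ref{expansion}), and it completes the proof of Theorem \ref{T4}.

\end{document}
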